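# A telescoping proof that planar earthmover distance has logarithmic $L_1$-distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gartland and Ostrovskii proved that the transportation cost space over the $n\times n$ grid has $L_1$-distortion $\Theta(\log n)$. We give a short, self-contained proof. Their geometric analysis of subsets of the grid is replaced by one telescoping sum, based on the inequality $\min(a,b)\le 2(a+b-\sqrt{a^2+b^2})$ for $a,b\ge 0$. The same sum proves their second theorem, on slash powers of graphs.

## 1. Introduction

For a metric space $(X,d)$, let $\mathrm{TC}(X)$ be the space of finitely supported signed measures of total mass zero, with the norm
$$\|\mu\|=\inf\Big\{\sum_i a_i\,d(x_i,y_i)\ :\ \mu=\sum_i a_i(\delta_{x_i}-\delta_{y_i}),\ a_i\ge0\Big\}.$$
For finite $X$, let $\mathrm{EMD}(X)$ be the set of probability measures on $X$ with the metric $\|\mu-\nu\|$.

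The $L_1$-distortion $c_1(Y)$ of a metric space $Y$ is the infimum of those $D$ for which some map $F$ from $Y$ to an $L_1$-space satisfies $d(x,y)\le\|F(x)-F(y)\|_1\le D\,d(x,y)$. Subtracting a fixed probability measure shows that $c_1(\mathrm{EMD}(X))\le c_1(\mathrm{TC}(X))$.

Write $[N]=\{0,\dots,N-1\}$. Subsets of $\mathbb Z^2$ carry the $\ell_1$ metric.

**Theorem 1.** *If $N=2^m$ with $m\ge1$, then*
$$\frac{m-1}{24}\le c_1(\mathrm{EMD}([N]^2))\le c_1(\mathrm{TC}([N]^2))\le 4(m+1).$$

Every square grid lies between two consecutive grids of this form. Hence $c_1(\mathrm{TC}(\{0,\dots,n\}^2))=\Theta(\log n)$, which is Theorem 1.1 of Gartland and Ostrovskii [GO]. We also reprove their Theorem 1.2; the definitions are in Section 5.

**Theorem 2.** *Let $G$ be an $st$-graph that is not a path, and let $r$ be its least edge length. Then $c_1(\mathrm{EMD}(G^{\oslash n}))\ge rn/16$. In particular, there is $c_G>0$ such that $c_1(\mathrm{TC}(G^{\oslash n}))\ge c_G\log|V(G^{\oslash n})|$ for all $n\ge0$.*

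### Previous results

The upper bound $O(\log n)$ is due to Charikar [C] and Indyk and Thaper [IT]. Naor and Schechtman [NS], adapting an argument of Kislyakov [K], proved the lower bound $\Omega(\sqrt{\log n})$. Baudier, Gartland and Schlumprecht [BGS] proved its analogue for diamond graphs.

The sharp orders are due to [GO], whose lower bound for $\{0,\dots,2^m\}^2$ is $(m-1)/5760$. Gartland, Ostrovskii, Rabani and Young [GORY] then obtained $\Omega(d\log n)$ for $d$-dimensional grids, $d\ge 2$. Their argument needs $d\ge3$, and they quote [GO] for the plane. To my knowledge, [GO] contains the only previous proof of the planar theorem.

That proof rests on a Sobolev inequality for cross-shaped measures, which is established in four steps:

1. A description of the extreme points of the Sobolev ball reduces it to indicators of simply connected sets.
2. Planar topology shows that the boundary of such a set is connected and controls the diameter of the set or its complement.
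3. A packing estimate counts the crosses that meet the boundary.
4. Scales above and below the perimeter are estimated separately.

Hadamard matrices, an approximate additivity lemma for the transportation norm, and Bourgain's discretization theorem then give the distortion bound.

### What is new

The contribution is the proof of the lower bounds, which also improves the planar constant. We keep the general strategy of [GO]: find signed sums of measures that are expensive to transport but have small integrals, on average, against each scalar function.

The new idea is to place these measures on products $I\times J$ of two residue classes. Their integrals can then be bounded using either the columns in $I$ or the rows in $J$, and the minimum of the two bounds telescopes. This treats every function directly. All four steps above disappear, and no coarea formula, isoperimetric inequality or Fourier analysis takes their place. The transportation cost is immediate because the atoms are well separated.

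Several ingredients have precedents. Estimating along both rows and columns goes back to Gagliardo [Ga] and Nirenberg [Ni]. Test measures with random signs appear in [GORY]. Lemma 4 and the upper bound are known, and we include short proofs so that no embedding theorem is used as a black box.

### An elementary estimate

We write $\mu(f)=\sum_x\mu(x)f(x)$. By the triangle inequality, the definition of $\|\mu\|$ may be restricted to plans that move mass directly from $\{\mu>0\}$ to $\{\mu<0\}$. So the norm does not depend on the ambient space. Moreover, if $S$ is the support of $\mu\neq0$ and $\rho(x)=d(x,S\setminus\{x\})$, then
$$\frac12\sum_{x\in S}|\mu(x)|\,\rho(x)\ \le\ \|\mu\|\ \le\ \frac12\operatorname{diam}(S)\sum_{x\in S}|\mu(x)|.\tag{1}$$
Indeed, moving a unit of mass from $x$ to $y$ costs at least $(\rho(x)+\rho(y))/2$ and at most $\operatorname{diam}(S)$.

## 2. Two lemmas

Let $N$ be a power of $2$ and let $\ell\in\{2,4,\dots,N\}$. Each residue class modulo $\ell/2$ in $[N]$ splits into two classes $I,J$ modulo $\ell$, named so that $\min I<\min J$. Call $(I,J)$ a *sibling pair of modulus $\ell$*. There are $\ell/2$ such pairs.

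For $g\in\mathbb R^{[N]}$, write $|g|_I=(\sum_{i\in I}g_i^2)^{1/2}$.

**Lemma 3 (telescoping).** *If $g_0,\dots,g_{N-1}\ge0$, then*
$$\sum_{(I,J)}\min(|g|_I,|g|_J)\le2\sum_{i}g_i,$$
*where the sum on the left runs over the sibling pairs of all moduli.*

*Proof.* For $0\le b\le a$ we have $\sqrt{a^2+b^2}\le a+b/2$. Therefore
$$\min(|g|_I,|g|_J)\le2\big(|g|_I+|g|_J-|g|_{I\cup J}\big).$$
Let $S_\ell$ be the sum of $|g|_I$ over all classes $I$ modulo $\ell$. The pairs of modulus $\ell$ contribute at most $2(S_\ell-S_{\ell/2})$. The total is at most $2(S_N-S_1)\le 2S_N=2\sum_i g_i$. ∎

The next lemma turns a scalar inequality into a distortion bound. It is a form of the reduction to linear maps in [NS]. The idea of averaging the derivative of a smoothed embedding is taken from [GNS].

**Lemma 4 (transfer).** *Let $X$ be finite, and let $(\alpha_i)$ and $(\beta_j)$ be finite families in $\mathrm{TC}(X)$ such that*
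$$\sum_i|\alpha_i(f)|\le\sum_j|\beta_j(f)|\qquad\text{for all }f:X\to\mathbb R.$$
*Then $\sum_i\|\alpha_i\|\le c_1(\mathrm{EMD}(X))\sum_j\|\beta_j\|$.*

Positive weights can be absorbed into the measures. So the lemma also applies to weighted sums, including expectations over finitely many random signs.

*Proof.* Let $T:\mathrm{TC}(X)\to L_1$ be linear and fix $x_0\in X$. Then $(T\mu)(\omega)=\mu(f_\omega)$ almost everywhere, where $f_\omega(x)=T(\delta_x-\delta_{x_0})(\omega)$. Integrating the hypothesis over $\omega$ gives
$$\sum_i\|T\alpha_i\|_1\le\sum_j\|T\beta_j\|_1\le\|T\|\sum_j\|\beta_j\|.\tag{2}$$

Now suppose that $\mathrm{EMD}(X)$ embeds in $L_1$ with distortion $D$. Let $B_R$ be the open ball of radius $R$ about $0$ in $\mathrm{TC}(X)$, and let $c=\max_i\|\alpha_i\|$. The uniform probability measure plus any sufficiently small element of $\mathrm{TC}(X)$ is a probability measure. So by translating and rescaling we obtain, for every $R>0$, a map $F:B_{R+c+1}\to L_1$ with
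$$\|\mu-\nu\|\le\|F(\mu)-F(\nu)\|_1\le D\|\mu-\nu\|.$$

Convolve $F$ with a smooth probability density supported in $B_\eta$, where $0<\eta<1$. The result is a smooth $D$-Lipschitz map $H:B_{R+c}\to L_1$ that is everywhere within $D\eta$ of $F$. For $\mu\in B_R$,
$$\|\alpha_i\|-2D\eta\le\|H(\mu+\alpha_i)-H(\mu)\|_1\le\int_0^1\|H'(\mu+t\alpha_i)\alpha_i\|_1\,dt.$$
Integrate over $\mu\in B_R$, sum over $i$, and apply (2) to $T=H'(\nu)$:
$$\operatorname{vol}(B_R)\sum_i(\|\alpha_i\|-2D\eta)\le\int_{B_{R+c}}\sum_i\|H'(\nu)\alpha_i\|_1\,d\nu\le\operatorname{vol}(B_{R+c})\,D\sum_j\|\beta_j\|.$$
Let $\eta\to0$ and then $R\to\infty$. The ratio of the two volumes tends to $1$. ∎

## 3. The lower bound for the grid

**The measures.** Let $N=2^m$, and let $(I,J)$ be a sibling pair of modulus $\ell\le N/2$. Each of $I$ and $J$ is an arithmetic progression with difference $\ell$ and an even number $N/\ell$ of terms. Partition each into blocks of two consecutive terms.

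For a block $a=\{x,x+\ell\}$ of $I$ and a block $b=\{y,y+\ell\}$ of $J$, put
$$q_{ab}=\delta_{(x,y)}-\delta_{(x,y+\ell)}-\delta_{(x+\ell,y)}+\delta_{(x+\ell,y+\ell)}.$$
With independent uniform signs $\varepsilon_{ab}$, define
$$\mu_{IJ}=\sum_{a,b}\varepsilon_{ab}\,q_{ab}\ \in\mathrm{TC}([N]^2).$$
In this section, sums over $(I,J)$ run over the sibling pairs of the $m-1$ moduli $2,4,\dots,N/2$.

**They are expensive to transport.** The measure $\mu_{IJ}$ has mass $\pm1$ at each of the $(N/\ell)^2$ points of $I\times J$. These points are at least $\ell$ apart, so (1) gives $\|\mu_{IJ}\|\ge N^2/(2\ell)$. There are $\ell/2$ pairs of modulus $\ell$. Hence
$$\sum_{(I,J)}\mathbb E\|\mu_{IJ}\|\ge(m-1)\frac{N^2}{4}.\tag{3}$$

**They have small integrals.** Let $f:[N]^2\to\mathbb R$. Let $g_i$ be the sum of $|f(v)-f(w)|$ over the grid edges $vw$ that lie in the column $\{i\}\times[N]$ or in the row $[N]\times\{i\}$. Every edge is counted in exactly one $g_i$.

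Fix a block $a=\{x,x+\ell\}$ of $I$. For each block $b=\{y,y+\ell\}$ of $J$,
$$|q_{ab}(f)|\le|f(x,y)-f(x,y+\ell)|+|f(x+\ell,y)-f(x+\ell,y+\ell)|.$$
The intervals $[y,y+\ell]$ of different blocks are disjoint. The triangle inequality along the two columns therefore gives $\sum_b|q_{ab}(f)|\le g_x+g_{x+\ell}$, and so
$$\sum_bq_{ab}(f)^2\le2(g_x^2+g_{x+\ell}^2).$$
Summing over $a$ gives $\sum_{a,b}q_{ab}(f)^2\le2|g|_I^2$. The same argument along rows bounds the same sum by $2|g|_J^2$. By Cauchy–Schwarz and the independence of the signs,
$$\mathbb E|\mu_{IJ}(f)|\le\Big(\sum_{a,b}q_{ab}(f)^2\Big)^{1/2}\le\sqrt2\,\min(|g|_I,|g|_J).$$
Since $2\sqrt2<3$, Lemma 3 yields
$$\sum_{(I,J)}\mathbb E|\mu_{IJ}(f)|\le3\sum_{\text{edges }vw}|f(v)-f(w)|.\tag{4}$$

**Conclusion.** The grid has fewer than $2N^2$ edges, and $\|\delta_v-\delta_w\|=1$ for each. Applying Lemma 4 to (4) and using (3), we get
$$(m-1)\frac{N^2}4\le6N^2\,c_1(\mathrm{EMD}([N]^2)).$$
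This is the lower bound in Theorem 1. ∎

## 4. The upper bound for the grid

This is the shifted quadtree embedding of [C, IT], written with convolutions on $\mathbb Z^2$. For $\ell=1,2,4,\dots,N$, let $\pi_\ell$ be the uniform probability measure on $[\ell]^2$. Define a linear map from $\mathrm{TC}([N]^2)$ into $\ell_1$ by
$$L\mu=(\ell\cdot\mu*\pi_\ell)_\ell,\qquad\text{so that}\qquad\|L\mu\|_1=\sum_\ell\ell\,\|\mu*\pi_\ell\|_1.$$

If $v,w$ are adjacent, then $(\delta_v-\delta_w)*\pi_\ell$ has $2\ell$ atoms of mass $\pm\ell^{-2}$. Thus $\|L(\delta_v-\delta_w)\|_1=2(m+1)$. Routing a transportation plan along grid edges gives $\|L\mu\|_1\le2(m+1)\|\mu\|$.

Conversely, $\mu*\pi_{2\ell}$ is the average of the translates of $\mu*\pi_\ell$ by the four vectors in $\{0,\ell\}^2$. Their average length is $\ell$, so
$$\|\mu*\pi_\ell-\mu*\pi_{2\ell}\|\le\ell\,\|\mu*\pi_\ell\|_1.$$
The support of $\mu*\pi_N$ has diameter less than $4N$, so (1) gives $\|\mu*\pi_N\|\le2N\|\mu*\pi_N\|_1$. Since $\mu*\pi_1=\mu$, the triangle inequality gives $\|\mu\|\le2\|L\mu\|_1$. Hence $2L$ has distortion at most $4(m+1)$, and Theorem 1 is proved. ∎

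## 5. Slash powers

An *$st$-graph* is a finite connected simple graph $G$ with oriented edges, positive edge lengths $\lambda$, and distinguished vertices $s,t$. Distances are shortest-path distances, ignoring orientation. We require that $d(s,t)=1$, that every directed path is a geodesic, and that every edge lies on a directed path from $s$ to $t$. (The definition in [GO] also includes a thickness function, which does not affect the metric.)

Let $G_0$ be a single edge of length $1$ from $s$ to $t$. Obtain $G_{j+1}$ from $G_j$ by replacing each edge $e$ with a copy of $G$ scaled by $\lambda(e)$, with $s$ and $t$ glued to the tail and head of $e$. Then $G^{\oslash n}=G_n$. The edges of $G_j$ are the words of $j$ letters over $E(G)$, and lengths multiply along a word. Each $V(G_j)$ is contained isometrically in $V(G_{j+1})$.

*Proof of Theorem 2.* We apply Lemma 3 with a family of geodesics in place of the rows and columns.

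**The paths.** Since $G$ is not a path, it has two distinct directed paths $P_0,P_1$ from $s$ to $t$. Each visits its vertices in order of distance from $s$, so their vertex sets differ. We may assume that some vertex $z$ lies on $P_1$ but not on $P_0$. Let $h_*$ be the edge of $P_1$ with head $z$.

Label an edge of $P_0\cup P_1$ with the empty string if it lies on both paths, and with the bit $b$ if it lies only on $P_b$. Label a word in these edges by concatenating the labels of its letters. All other words are unlabelled. Let $k(e)$ be the number of bits in the label of $e$.

Put $N=2^{n+1}$, and write each $i\in[N]$ with $n+1$ bits, most significant first. For $j\le n$, let $\gamma_i^j$ consist of the labelled edges of $G_j$ whose label is a prefix of $i$. By induction, this is a path of length $1$ from $s$ to $t$. Indeed, $\gamma_i^{j+1}$ arises from $\gamma_i^j$ by replacing each edge $e$ with a copy of $P_b$, where $b$ is the bit of $i$ that follows the label of $e$. Averaging the length of $\gamma_i^j$ over $i$ gives
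$$\sum_{\text{labelled }u\in E(G_j)}2^{-k(u)}\lambda(u)=1.\tag{5}$$

**The measures.** For $1\le k\le n$, let $M_k$ be the set of labelled words $e$ that have at most $n$ letters, end in $h_*$, and satisfy $k(e)=k$. With independent uniform signs $\varepsilon_e$, put
$$q_e=\delta_{\operatorname{head}(e)}-\delta_{\operatorname{tail}(e)},\qquad\mu_k=\sum_{e\in M_k}\varepsilon_eq_e.$$
The last letter $h_*$ contributes a bit, so
$$k(e')<k\quad\text{for every proper prefix }e'\text{ of a word in }M_k.\tag{6}$$

**They are expensive to transport.** Let $e=uh_*\in M_k$ have $j$ letters, and let $v$ be its head. Then $v\notin V(G_{j-1})$, and the edges of $G_j$ at $v$ are the words $uh$ with $h$ incident to $z$. Hence all other vertices of $G_j$ are at distance at least $r\lambda(u)$ from $v$. Also, since $z\notin P_0$, every labelled edge of $G_j$ at $v$ has a label of exactly $k$ bits.

We claim that the endpoints of every other $e'\in M_k$ are at distance at least $r\lambda(u)$ from $v$.

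- If $e'$ has at most $j$ letters, its endpoints are vertices of $G_j$. They differ from $v$, because $e$ is the only word of the form $uh$ that ends in $h_*$.
- Otherwise, let $e''$ be the $j$-letter prefix of $e'$. By (6), $v$ is not an endpoint of $e''$. Every path from $v$ to an endpoint of $e'$ passes through an endpoint of $e''$, so it has length at least $r\lambda(u)$.

Thus $\mu_k$ has mass $\pm1$ at $v$, and its other atoms are at distance at least $r\lambda(u)$ from $v$. By (1) and (5),
$$\sum_{k=1}^n2^{-k}\,\mathbb E\|\mu_k\|\ge\frac r2\sum_{j=0}^{n-1}\ \sum_{\text{labelled }u\in E(G_j)}2^{-k(u)-1}\lambda(u)=\frac{rn}4.\tag{7}$$

**They have small integrals.** Given $f:V(G_n)\to\mathbb R$, let $g_i$ be the sum of $|f(v)-f(w)|$ over the edges $vw$ of $\gamma_i^n$.

Consider the words $e\in M_k$ whose label is the $k$-bit prefix of $i$. Each is refined into a subpath of $\gamma_i^n$ joining its endpoints. By (6), none is a prefix of another, so these subpaths are edge-disjoint. Hence the sum of $|q_e(f)|$ over these words is at most $g_i$, and the sum of $q_e(f)^2$ is at most $g_i^2$.

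A residue class $I$ modulo $2^{n+1-k}$ contains exactly one $i$ with each $k$-bit prefix. So every such class satisfies
$$\mathbb E|\mu_k(f)|\le\Big(\sum_{e\in M_k}q_e(f)^2\Big)^{1/2}\le|g|_I.$$
There are $2^{n-k}$ sibling pairs of this modulus, and Lemma 3 gives
$$\sum_{k=1}^n2^{n-k}\,\mathbb E|\mu_k(f)|\le2\sum_{i\in[N]}\ \sum_{vw\in\gamma_i^n}|f(v)-f(w)|.$$

**Conclusion.** Each of the $2^{n+1}$ paths has length $1$. Lemma 4 and (7) therefore give
$$2^n\cdot\frac{rn}4\le2^{n+2}\,c_1(\mathrm{EMD}(G_n)),$$
which is the first assertion. The second follows because $|V(G_n)|\le2|E(G)|^n$ and distortion is at least $1$. ∎

For the diamond and Laakso graphs specifically, [GO] obtains better numerical constants than this general bound gives.
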